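\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A bounded barrier for the Poisson equation on complete manifolds with positive spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Munteanu and Sesum proved that, on a complete manifold with positive spectrum and a lower Ricci bound, the equation $\Delta u=f$ has a solution of at most exponential growth whenever $f=O(r^{-1-\varepsilon})$. We give a short proof by writing down a bounded supersolution, which is an explicit function of a positive eigenfunction. Neither the Green's function nor the heat kernel is used.

The solution obtained is bounded, so the same argument gives a later improvement due to Munteanu, Sung and Wang. As an application we also recover their integral estimate for the Green's function.
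\end{abstract}

\section{Introduction}

Throughout, $M$ is a complete connected Riemannian manifold of dimension $n$, without boundary, on which
\begin{equation}
\lambda:=\lambda_1(M)=\inf_{0\neq\phi\in C_c^\infty(M)}
\frac{\int_M|\nabla\phi|^2}{\int_M\phi^2}>0
\qquad\text{and}\qquad \mathrm{Ric}\geq -K
\label{eq-hyp}
\end{equation}
for some constant $K>0$. We fix $p\in M$ and write $r(x)=d(p,x)$. Our subject is the Poisson equation
\begin{equation}
\Delta u=f
\label{eq-pois}
\end{equation}
for data $f$ that decay slightly faster than $1/r$.

For nonnegative Ricci curvature this equation was studied by Ni, Shi and Tam \cite{NST}. For positive spectrum, Strichartz \cite{St} solved it when $f\in L^q(M)$, $1<q<\infty$. Munteanu and Sesum \cite[Theorem 1]{MS} showed that under (\ref{eq-hyp}) the pointwise condition $f=O(r^{-1-\varepsilon})$ gives a solution of at most exponential growth. They estimate $\int_M G(x,y)f(y)\,dy$, where $G$ is the minimal positive Green's function, by cutting $M$ along level sets of $G$. This requires pointwise and flux bounds for $G$, a heat kernel bound near the pole, and the $L^2$ decay estimate of Li and Wang \cite{LW}. Catino, Monticelli and Punzo \cite{CMP} carried the level set method over to manifolds with positive essential spectrum, obtaining existence but no growth bound.

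Munteanu, Sung and Wang \cite{MSW1} proved that the solution can be taken bounded. They deduced this from a sharp bound for the integral of $G$ over balls. In \cite[Section 6]{MSW2} they gave a more streamlined proof of that bound, which rests on heat kernel estimates and avoids level sets. This is the shortest earlier route to the theorem that we know.

All of these proofs estimate $G$. We show that this step can be left out. Here is the theorem of Munteanu and Sesum, in the stronger form found in \cite{MSW1}.

\begin{theorem}
\label{thm-poisson}
Suppose that $M$ satisfies (\ref{eq-hyp}). Let $f$ be a measurable function such that
\begin{equation}
|f(x)|\leq\frac{C}{(1+r(x))^{1+\varepsilon}}
\label{eq-decay}
\end{equation}
on $M$, for some $C,\varepsilon>0$. Then (\ref{eq-pois}) has a solution $u$ with
\[
\sup_M|u|\leq\frac{c(n,K)\,C}{\lambda\min\{\varepsilon,1\}}.
\]
In particular, $|u|\leq Ae^{Br}$ for some constants $A,B>0$.
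\end{theorem}

The equation is understood in the sense of distributions. By local elliptic regularity, $u$ is always $C^1$. It is a classical solution if $f$ is locally H\"older continuous, and it is smooth if $f$ is.

To prove the theorem we take a positive solution of $\Delta h=-\lambda h$ and check that, for $\varepsilon\leq1$, a multiple of the bounded function
\[
v=\int_{-\infty}^{\log h}\frac{dt}{(1+t^2)^{(1+\varepsilon)/2}}
\]
is a barrier for (\ref{eq-pois}). Apart from local elliptic theory, the only tool is the gradient estimate for positive harmonic functions, which \cite{MS} also uses.

The ingredients are classical. The function $h$ comes from Fischer-Colbrie and Schoen \cite{FS} and Sullivan \cite{Su}, and the substitution $\log h$ also appears in \cite{FS}. Composing a positive solution with a concave function is a standard source of supersolutions; see \cite{DFP} for its use in Hardy inequalities. The closest argument known to us is in \cite[Section 4.1]{MS}. There, on a Cartan--Hadamard manifold with Ricci curvature between two negative constants, the barrier $r^{-\varepsilon}$ is used to improve the estimate of a solution whose existence has already been proved. That argument needs a positive lower bound for $\Delta r$, which (\ref{eq-hyp}) does not provide. Our observation is that $-\log h$ can play the part of $r$, even though it need not be proper or of one sign, and that the resulting barrier is global and so gives existence too. We have not found this argument in the literature.

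As an application, the same construction proves the Green's function estimate of \cite{MSW1,MSW2}.

\begin{theorem}[Munteanu--Sung--Wang]
\label{thm-green}
If $M$ satisfies (\ref{eq-hyp}), then for all $x\in M$ and $R>0$,
\[
\int_{B_p(R)}G(x,y)\,dy\leq\frac{c(n,K)}{\lambda}\,(1+R).
\]
\end{theorem}

Section \ref{sect-prel} collects the standard facts we need. Theorem \ref{thm-poisson} is proved in Section \ref{sect-poisson} and Theorem \ref{thm-green} in Section \ref{sect-appl}.

\section{Preliminaries}
\label{sect-prel}

Since $\lambda>0$, the manifold $M$ is noncompact. Fix an exhaustion $p\in\Omega_1\Subset\Omega_2\Subset\cdots$ of $M$ by connected, relatively compact open sets with smooth boundary.

\bigskip

\textbf{The Dirichlet problem}

For a bounded measurable $f$, the problem
\begin{equation}
\Delta u_i=f\ \text{ in }\Omega_i,\qquad u_i=0\ \text{ on }\partial\Omega_i
\label{eq-dir}
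\end{equation}
has a unique weak solution $u_i\in W_0^{1,2}(\Omega_i)$, which is continuous in $\Omega_i$. If $V\geq0$ is a smooth function on $M$, then
\begin{equation}
\Delta V\leq-|f|\quad\Longrightarrow\quad |u_i|\leq V\ \text{ in }\Omega_i.
\label{eq-comp}
\end{equation}
This is the weak maximum principle applied to $\pm u_i-V$, which are subharmonic in $\Omega_i$ and nonpositive on $\partial\Omega_i$. See \cite[Chapter 8]{GT} for these facts.

\bigskip

\textbf{The gradient estimate}

Let $N$ be a complete manifold with $\mathrm{Ric}\geq-K$. By the estimate of Yau and Cheng--Yau \cite{Y,CY}, every positive harmonic function $H$ on $N$ satisfies
\begin{equation}
|\nabla\log H|\leq\kappa,
\label{eq-grad}
\end{equation}
where $\kappa$ depends only on $\dim N$ and $K$. From now on $\kappa=\kappa(n,K)\geq1$ denotes such a constant for $\dim N=n+1$.

\bigskip

\textbf{Positive eigenfunctions}

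The next lemma is well known (see \cite{FS,Su} for the existence part). We recall its proof.

\begin{lemma}
\label{lem-eigen}
There is a smooth function $h>0$ on $M$ such that
\[
\Delta h=-\lambda h\qquad\text{and}\qquad|\log h|\leq\kappa r.
\]
\end{lemma}

\begin{proof}
Let $h_i>0$ be the first Dirichlet eigenfunction of $\Omega_i$, normalized by $h_i(p)=1$. By the definition of $\lambda$, the eigenvalues $\lambda_1(\Omega_i)$ decrease to $\lambda$. The local Harnack inequality bounds $h_i$ from above and away from zero on each compact set, uniformly for large $i$. By interior estimates, a subsequence converges in $C^2_{\mathrm{loc}}$ to a smooth $h>0$ with $\Delta h=-\lambda h$ and $h(p)=1$.

The function $H(x,s)=e^{\sqrt\lambda\,s}h(x)$ is positive and harmonic on $M\times\mathbb R$, which is complete and has $\mathrm{Ric}\geq-K$. Hence $|\nabla\log h|\leq\kappa$ by (\ref{eq-grad}). Integrating along a minimal geodesic from $p$ gives $|\log h|\leq\kappa r$.
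\end{proof}

\section{The Poisson equation}
\label{sect-poisson}

The proof of Theorem \ref{thm-poisson} has two steps.

\begin{enumerate}
\item[(i)] We turn $h$ into a bounded superharmonic function.
\item[(ii)] We compare the solutions of (\ref{eq-dir}) with this function and let $i\to\infty$.
\end{enumerate}

Put $w=\log h$. By Lemma \ref{lem-eigen},
\begin{equation}
\Delta w=-\lambda-|\nabla w|^2\qquad\text{and}\qquad|w|\leq\kappa r.
\label{eq-w}
\end{equation}

\begin{lemma}
\label{lem-barrier}
Let $\psi>0$ be a smooth integrable function on $\mathbb R$ with $\psi'\leq\psi$. Then $v(x)=\int_{-\infty}^{w(x)}\psi(t)\,dt$ satisfies
\[
0<v<\int_{\mathbb R}\psi\qquad\text{and}\qquad\Delta v\leq-\lambda\,\psi(w).
\]
\end{lemma}

\begin{proof}
The bounds on $v$ hold because $\psi>0$. By the chain rule and (\ref{eq-w}),
\begin{align*}
\Delta v&=\psi(w)\,\Delta w+\psi'(w)\,|\nabla w|^2\\
&=-\lambda\,\psi(w)-\bigl(\psi(w)-\psi'(w)\bigr)|\nabla w|^2
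\leq-\lambda\,\psi(w).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-poisson}]
Condition (\ref{eq-decay}) remains true when $\varepsilon$ is decreased, so we may assume $\varepsilon\leq1$. Take
\[
\psi(t)=(1+t^2)^{-(1+\varepsilon)/2}.
\]
Lemma \ref{lem-barrier} applies, because
\[
\frac{\psi'(t)}{\psi(t)}=-\frac{(1+\varepsilon)t}{1+t^2}\leq\frac{2|t|}{1+t^2}\leq1
\qquad\text{and}\qquad
\int_{\mathbb R}\psi\leq2+2\int_1^\infty\frac{dt}{t^{1+\varepsilon}}\leq\frac4\varepsilon.
\]
By (\ref{eq-w}) we have $(1+w^2)^{1/2}\leq1+|w|\leq\kappa(1+r)$, and therefore
\[
\psi(w)\geq\kappa^{-2}(1+r)^{-1-\varepsilon}.
\]
Hence the function $V=C\kappa^2v/\lambda$ satisfies
\begin{equation}
\Delta V\leq-\frac{C}{(1+r)^{1+\varepsilon}}\leq-|f|
\qquad\text{and}\qquad
0<V\leq\frac{4\kappa^2C}{\lambda\varepsilon}.
\label{eq-V}
\end{equation}

Let $u_i$ solve (\ref{eq-dir}), and extend it by zero outside $\Omega_i$. By (\ref{eq-comp}) we have $|u_i|\leq V$ for every $i$. So a subsequence converges weak-$*$ in $L^\infty(M)$ to a function $u$ with $|u|\leq4\kappa^2C/(\lambda\varepsilon)$. If $\phi\in C_c^\infty(M)$, then $\int_Mu_i\,\Delta\phi=\int_Mf\phi$ as soon as $\Omega_i$ contains the support of $\phi$. Passing to the limit gives $\Delta u=f$ on $M$.
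\end{proof}

\section{Applications}
\label{sect-appl}

A different choice of $\psi$ gives the estimate for the Green's function. Recall that $G$ is the increasing limit of the Dirichlet Green's functions $G_i$ of the domains $\Omega_i$.

\begin{proof}[Proof of Theorem \ref{thm-green}]
Let $a=\kappa(1+R)\geq1$ and $\psi(t)=a^2/(a^2+t^2)$. Then
\[
\frac{\psi'(t)}{\psi(t)}=-\frac{2t}{a^2+t^2}\leq\frac1a\leq1
\qquad\text{and}\qquad\int_{\mathbb R}\psi=\pi a.
\]
On $B_p(R)$ we have $|w|\leq a$, so $\psi(w)\geq\frac12$ there. If $v$ is the function from Lemma \ref{lem-barrier} and $\chi$ is the characteristic function of $B_p(R)$, it follows that $\Delta(2v/\lambda)\leq-\chi$ on $M$.

Once $\Omega_i$ contains $B_p(R)$, the function $x\mapsto\int_{B_p(R)}G_i(x,y)\,dy$ is the solution of (\ref{eq-dir}) with $f=-\chi$. By (\ref{eq-comp}),
\[
\int_{B_p(R)}G_i(x,y)\,dy\leq\frac{2v(x)}{\lambda}\leq\frac{2\pi\kappa}{\lambda}\,(1+R)
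\qquad\text{for }x\in\Omega_i.
\]
The theorem follows by monotone convergence.
\end{proof}

We end with a remark on the existence theorems for harmonic maps and Hermitian--Einstein metrics in \cite[Theorems 2 and 3]{MS}. Their proofs use the Poisson equation only to obtain a positive function $V$ with $\Delta V\leq-|f|$, to which the maximum principle is then applied. Here $f$ is the norm of the initial tension field, or of $\Lambda F_{H_0}$ minus the prescribed multiple of the identity. The explicit function in (\ref{eq-V}) can be used there directly.

\begin{thebibliography}{99}

\bibitem{CMP} G. Catino, D. D. Monticelli and F. Punzo, \emph{The Poisson equation on manifolds with positive essential spectrum}, Calc. Var. Partial Differential Equations 58 (2019); arXiv:1803.10167.

\bibitem{CY} S. Y. Cheng and S.-T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975), 333--354.

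\bibitem{DFP} B. Devyver, M. Fraas and Y. Pinchover, \emph{Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon}, J. Funct. Anal. 266 (2014), 4422--4489; arXiv:1208.2342.

\bibitem{FS} D. Fischer-Colbrie and R. Schoen, \emph{The structure of complete stable minimal surfaces in 3-manifolds of non-negative scalar curvature}, Comm. Pure Appl. Math. 33 (1980), 199--211.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{LW} P. Li and J. Wang, \emph{Complete manifolds with positive spectrum}, J. Differential Geom. 58 (2001), 501--534.

\bibitem{MS} O. Munteanu and N. Sesum, \emph{The Poisson equation on complete manifolds with positive spectrum and applications}, Adv. Math. 223 (2010), 198--219; arXiv:0811.1200.

\bibitem{MSW1} O. Munteanu, C.-J. A. Sung and J. Wang, \emph{Poisson equation on complete manifolds}, Adv. Math. 348 (2019), 81--145; arXiv:1701.02865.

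\bibitem{MSW2} O. Munteanu, C.-J. A. Sung and J. Wang, \emph{Weighted Poincar\'e inequality and the Poisson equation}, Trans. Amer. Math. Soc. 374 (2021), 2167--2199; arXiv:1904.13337.

\bibitem{NST} L. Ni, Y. Shi and L.-F. Tam, \emph{Poisson equation, Poincar\'e--Lelong equation and curvature decay on complete K\"ahler manifolds}, J. Differential Geom. 57 (2001), 339--388.

\bibitem{St} R. S. Strichartz, \emph{Analysis of the Laplacian on the complete Riemannian manifold}, J. Funct. Anal. 52 (1983), 48--79.

\bibitem{Su} D. Sullivan, \emph{Related aspects of positivity in Riemannian geometry}, J. Differential Geom. 25 (1987), 327--351.

\bibitem{Y} S.-T. Yau, \emph{Harmonic functions on complete Riemannian manifolds}, Comm. Pure Appl. Math. 28 (1975), 201--228.

\end{thebibliography}

\end{document}
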